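# Random graphs have large boxicity: a counting proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adiga, Chandran and Sivadasan proved that $G(n,p)$ has boxicity $\Omega(np(1-p))$ with probability at least $1-3/n^2$. We give a short counting proof. It rests on one observation: a graph of boxicity $b$ is determined by $2b$ degree sequences of small total sum. The same proof applies to random subgraphs of an arbitrary graph.

## 1. Introduction

The *boxicity* $\operatorname{box}(G)$ of a graph $G$ is the least $b\ge 0$ such that $G$ is the intersection graph of closed axis-parallel boxes in $\mathbb R^b$. It is $0$ exactly when $G$ is complete. Graphs are finite, simple and labelled, and logarithms are natural.

We reprove the central result of Adiga, Chandran and Sivadasan [2, Theorem 5], with its full range of $p$, its probability bound, and an explicit constant.

**Theorem A.** *Let $n\ge2$ and $0\le p\le 1-40\log n/n^2$. With probability at least $1-3/n^2$,*
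$$\operatorname{box}(G(n,p))\ \ge\ \frac{np(1-p)}{128}.$$

### Previous work

The proof in [2] bounds the number of non-edges of an interval supergraph of $G$ in terms of the vertex-isoperimetric profile of $G$. It then estimates this profile for $G(n,p)$ at every set size, using different union bounds below and above size $(5/p)\log(np)$, and sums the estimates. Graphs with a prescribed number of edges require a transfer theorem. Bipartite graphs require a reduction to co-bipartite graphs and a repetition of the argument. I know of no simpler proof of Theorem A in the literature.

Erdős, Kierstead and Trotter [6] proved lower bounds for the dimension of random bipartite posets by a more involved argument. Through the link between dimension and boxicity found by Adiga, Bhowmick and Chandran [1], these improve on Theorem A in part of its range, but they do not cover the whole range.

There is also a folklore counting argument. The endpoints in each coordinate may be taken in $\{1,\dots,2n\}$, so at most $(2n)^{2bn}$ graphs on $n$ vertices have boxicity at most $b$. This loses a logarithm: for $G(n,1/2)$ it gives only $\Omega(n/\log n)$. The same loss appears in the recent counting argument for posets of Hodor, Micek and Trotter [7].

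### What is new

We show that a better encoding removes the logarithm, so that counting alone proves Theorem A. Fix any graph $H$ with $n$ vertices and $M$ edges.

**Lemma 1.** *For every integer $b\ge0$, at most $\binom{M+bn}{bn}^2$ spanning subgraphs of $H$ have boxicity at most $b$.*

**Theorem 2.**

**(a)** *Let $G$ be a uniformly random spanning subgraph of $H$ with $m$ edges, and let $\mu=\min(m,M-m)$. Then*
$$\Pr\Big[\operatorname{box}(G)\le \frac{\mu}{16n}\Big]\le 2^{-\mu/8}.$$

**(b)** *Let $G$ be obtained by keeping each edge of $H$ independently with probability $p$, and let $s=\min(p,1-p)$. Then*
$$\Pr\Big[\operatorname{box}(G)\le \frac{sM}{32n}\Big]\le 3\cdot 2^{-sM/16}.$$

To my knowledge both statements are new. The uniqueness step in Lemma 1 is Chow's classical argument that a threshold function is determined by its first moments [5]; compare also Ryser's work on $0/1$ matrices with given row and column sums [8]. The new idea is to apply it in each coordinate *only to the pairs that no earlier coordinate has separated*. Each pair is then paid for at most once, however many coordinates separate it.

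Section 2 contains the whole proof of Theorem A. It uses only the estimates
$$(a/k)^k\le\binom ak\le (ea/k)^k\qquad(1\le k\le a)$$
and Chernoff's bound $\Pr[X\le \mathbb EX/2]\le e^{-\mathbb EX/8}$ for a binomial variable $X$. Section 3 gives further consequences, and an independent appendix treats the deterministic bounds of [2]. We do not treat the separate refinement in [2] for $p$ very close to $1$.

## 2. The proof

### Proof of Lemma 1

For each spanning subgraph $G$ of $H$ with $\operatorname{box}(G)\le b$, fix a representation by boxes $\prod_{i=1}^b[\ell_i(v),r_i(v)]$.

Start with $H$ and perform $b$ rounds. In round $i$, delete every remaining edge $uv$ with $r_i(u)<\ell_i(v)$, and put the arc $(u,v)$ into a set $D_i$. The graph left after round $b$ is $G$.

The *code* of $G$ is the list of the out-degrees and in-degrees of all vertices in each of $D_1,\dots,D_b$. No edge is deleted twice, so the $bn$ out-degrees are non-negative integers with sum at most $M$. There are $\binom{M+bn}{bn}$ such lists, and the same holds for the in-degrees. It remains to show that the code determines $G$.

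Let $G$ and $G'$ have the same code, with arc sets $D_i$ and $D_i'$. Assume inductively that $D_j=D_j'$ for all $j<i$. Then the same edges remain before round $i$ in both processes. Let $S$ consist of both orientations of each of these edges, so that $D_i,D_i'\subseteq S$.

Using the boxes of $G$, give each arc $(u,v)\in S$ the weight $\ell_i(v)-r_i(u)$. The total weight of a set $D\subseteq S$ is
$$\sum_v \ell_i(v)\operatorname{indeg}_D(v)-\sum_v r_i(v)\operatorname{outdeg}_D(v).$$
This depends only on the degrees in $D$, so $D_i$ and $D_i'$ have the same weight. But $D_i$ is exactly the set of arcs of positive weight, so any subset of $S$ that omits an arc of $D_i$ has strictly smaller weight. Hence $D_i\subseteq D_i'$, and by symmetry $D_i=D_i'$.

Thus both processes delete the same edges, and $G=G'$. ∎

### Proof of Theorem 2

**(a)** We may assume $\mu\ge1$. Put $x=M/\mu\ge2$. The number of spanning subgraphs with $m$ edges is $\binom M\mu\ge x^\mu$.

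Apply Lemma 1 with $b=\lfloor \mu/(16n)\rfloor$, so that $bn\le\mu/16$. We have $\binom{M+k}{k}\le \big(e(1+M/k)\big)^k$ for $k\ge 1$, and the right side is increasing in real $k>0$. So the number of spanning subgraphs with boxicity at most $b$ is at most
$$\binom{M+bn}{bn}^2\le\big(e(1+16x)\big)^{\mu/8}\le(64x)^{\mu/8}\le x^{7\mu/8}.$$
(The first inequality is trivial if $b=0$.) The probability in question is therefore at most $x^{-\mu/8}\le2^{-\mu/8}$.

**(b)** Let $m$ be the number of edges kept. Both $m$ and $M-m$ are binomial with mean at least $sM$. Hence $\min(m,M-m)\ge sM/2$, except with probability at most $2e^{-sM/8}$. Given $m$, the graph $G$ is distributed as in (a). The probability in question is thus at most
$$2e^{-sM/8}+2^{-sM/16}\le3\cdot2^{-sM/16}.\qquad ∎$$

### Proof of Theorem A

Take $H=K_n$, so that $M=\binom n2\ge n^2/4$. Put $\beta=sM/(32n)$, which is at least $np(1-p)/128$.

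If $\beta\ge1$, Theorem 2(b) gives $\Pr[\operatorname{box}(G)\le\beta]\le3\cdot4^{-n}\le3/n^2$.

If $\beta<1$, then $\operatorname{box}(G)\le\beta$ only when $G$ is complete. This has probability $p^M\le e^{-(1-p)M}\le n^{-10}$. ∎

## 3. Further consequences

### The other random models of [2]

**A prescribed number of edges.** Let $M\ge1$ and $m\le cM$, where $0<c<1$, so that $\mu\ge(1-c)m$. A uniformly random $m$-edge spanning subgraph $G$ of $H$ then satisfies
$$\operatorname{box}(G)>\frac{(1-c)m}{16n}$$
with probability at least $1-4^{-n}$. For $\mu\ge16n$ this follows from Theorem 2(a). For $\mu<16n$ it holds because $G$ is not complete. Taking $H$ complete, or balanced complete bipartite, gives both $\Omega(m/n)$ bounds of [2].

**Binomial bipartite graphs.** Take $H=K_{a,a}$ with $a\ge2$. For every $p$, we have $\operatorname{box}(G)>sa/64\ge ap(1-p)/64$ with probability at least $1-3\cdot16^{-a}$. For $sa\ge64$ this is Theorem 2(b). Otherwise it again holds because $G$ is not complete.

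**Regular graphs.** For fixed $d\ge 3$ and even $dn$, there are $n^{(d/2+o(1))n}$ labelled $d$-regular graphs on $n$ vertices [3]. For fixed $b$, Lemma 1 shows that at most $n^{(2b+o(1))n}$ graphs on $n$ vertices have boxicity at most $b$. So almost all $d$-regular graphs have boxicity at least $d/4$, which implies the bound $\Omega(d/\log d)$ of [2]. In this sparse case the folklore count would also suffice.

### The count has the right order

**Corollary 3.** *For $1\le b\le n/2$, the number of graphs on $n$ vertices with boxicity at most $b$ lies between $(n/b)^{bn/4}$ and $(en/b)^{2bn}$.*

*Proof.* The upper bound follows from Lemma 1 with $H=K_n$, since $M+bn\le n^2$.

For the lower bound, take disjoint vertex sets $A_1,\dots,A_b$ of size $t=\lfloor n/(2b)\rfloor$. Let $B$ be the set of remaining vertices, so $|B|\ge n/2$. In coordinate $i$, assign intervals as follows:

- the $j$-th vertex of $A_i$ gets $[0,j]$;
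- each $v\in B$ gets $[a_{v,i},t+1]$, where $a_{v,i}\in\{1,\dots,t+1\}$ is arbitrary;
- every other vertex gets $[0,t+1]$.

Then $v\in B$ is adjacent to the $j$-th vertex of $A_i$ exactly when $a_{v,i}\le j$. So we obtain $(t+1)^{b|B|}$ distinct graphs. Finally, $t+1\ge\max(2,n/(2b))\ge\sqrt{n/b}$. ∎

### Posets without a standard example

The standard example $S_3$ is the height-two poset whose comparability graph is a $6$-cycle. Hodor, Micek and Trotter [7] obtained $n$-element posets with no induced $S_3$ and dimension $\Omega(n^{1/3}/\log n)$. Using Theorem 2 in their construction removes the logarithm.

**Corollary 4.** *There are $n$-element posets with no induced $S_3$ and dimension $\Omega(n^{1/3})$.*

*Proof.* For each prime power $q$, Benson [4] constructed a $(q+1)$-regular bipartite graph with $2(q+1)(q^2+1)$ vertices and no $6$-cycle. By Theorem 2(a) with $m=\lfloor M/2\rfloor$, it has a spanning subgraph $G$ of boxicity $\Omega(q)$.

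Orient the edges of $G$ from one side to the other. The resulting poset $P_G$ has no induced $S_3$. Also, $\dim(P_G)\ge\operatorname{box}(G)$ holds for every bipartite graph $G$ [1, Corollary 1]. Take $q$ to be the largest power of $2$ for which $P_G$ has at most $n$ elements, and add isolated elements. ∎

## Appendix. The deterministic bounds of [2]

For completeness, we prove the two general inequalities of [2] and deduce their minimum-degree and spectral bounds. These are condensed forms of the original arguments, and no new idea is claimed here.

Let $G=(V,E)$ have $n$ vertices, and represent it in $\mathbb R^b$ with $b=\operatorname{box}(G)$. Fix non-empty sets $A,B\subseteq V$. Writing $N[X]$ for the closed neighbourhood of $X$, put
$$c_j=\max\{|B\setminus N[X]| : X\subseteq A,\ |X|=j\}.$$

In each of the $2b$ signed coordinate directions, say that $v$ is *beyond* $u$ if the box of $v$ begins strictly after the box of $u$ ends. List $A$ as $u_1,u_2,\dots$ in the order in which the boxes end in that direction. A vertex beyond $u_j$ is beyond all of $u_1,\dots,u_j$. Hence
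$$\text{at most $c_j$ vertices of $B$ are beyond $u_j$.}\tag{$*$}$$

**First inequality.** Take $A=B=V$. Every non-edge has one end beyond the other in one of the $b$ positive directions. Summing $(*)$ gives
$$|E(\overline G)|\le b\sum_{j=1}^{n-1}c_j.\tag{1}$$

**Second inequality.** Assume that every vertex of $B$ has a non-neighbour in $A$, where a non-neighbour means a neighbour in $\overline G$. Fix $1\le t\le|A|$ and put $t^*=|B|-2bc_t$. If $t^*>0$, let $m^*\ge1$ be the minimum, over all $Z\subseteq B$ of size $t^*$, of the number of vertices of $A$ with a non-neighbour in $Z$. Otherwise put $m^*=\infty$. Then
$$|B|\le2b\Big(c_t+(t-1)\frac{t^*}{m^*}\Big).\tag{2}$$

This is immediate if $t^*\le0$. Otherwise, in each direction discard the vertices of $B$ beyond $u_t$. By $(*)$, at least $t^*$ vertices survive. If $u\in A$ is a non-neighbour of a survivor $v$, then $v$ is beyond $u$ in some direction, so $u$ is among $u_1,\dots,u_{t-1}$ in that direction. Thus $m^*\le2b(t-1)$. Together with $|B|=2bc_t+t^*$, this gives (2).

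**Minimum degree.** Suppose $G$ has minimum degree $\delta$ and no universal vertex. Taking $A=B=V$ and $t=1$ in (2) gives
$$b\ge \frac{n}{2(n-\delta-1)}.$$

**Eigenvalues.** Let $G$ be connected and $d$-regular, with $d\ge1$. Let $\lambda$ be its second largest eigenvalue in absolute value, and put $K=d^2/\lambda^2$. Tanner's inequality [9] states that, for any set of $j$ vertices, at least $Kj/(1+(K-1)j/n)$ vertices have a neighbour in the set. With $A=B=V$, this gives $c_j\le n/(1+Kj/n)$. Comparison with an integral yields $\sum_j c_j\le n^2\log(1+K)/K$, and so (1) gives
$$b\ge\frac{K}{\log(1+K)}\cdot\frac{n-d-1}{2n}.$$
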